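# Exact binomial upper bounds on tail probabilities of sums of independent random variables bounded from above

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $S_n:=X_1+\dots+X_n$, where the $X_i$'s are independent, $X_i\le d$, $\mathsf EX_i\le0$, and $\mathsf{Var}\,S_n\le n\sigma^2$. Let $T_n$ be the sum of $n$ i.i.d. zero-mean two-valued random variables with variance $\sigma^2$ and upper value $d$. It is shown that

$$\mathsf P(S_n\ge y)\le\mathsf P(T_n\ge y)$$

at every atom $y>d$ of $T_n$ with $y\ge C_0\sigma\sqrt n$, where $C_0$ is an absolute constant. Thus, in this zone the factor $e^2/2$ in the bound of Bentkus can be dropped for independent summands, which gives the exact form of the Bennett–Hoeffding inequality. For uniformly small summands, $C_0$ can be replaced by any number greater than $2$, and by no number less than $2$. Exact Poisson and normal bounds follow.

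## 1. Introduction

Let $X_1,\dots,X_n$ be independent random variables (r.v.'s) such that

$$X_i\le d\ \text{ a.s.},\qquad \mathsf EX_i\le0,\qquad \sum_{i=1}^n\mathsf{Var}X_i\le n\sigma^2,\tag{1.1}$$

where $d,\sigma>0$, and let $S_n:=X_1+\dots+X_n$. How large can $\mathsf P(S_n\ge y)$ be?

There is a natural candidate for the extremal sum. Put

$$h:=d+\frac{\sigma^2}d,\qquad p:=\frac{\sigma^2}{d^2+\sigma^2},\qquad q:=1-p,$$

and let $T_n:=Z_1+\dots+Z_n$, where the $Z_i$'s are independent and take the values $d$ and $-\sigma^2/d$ with probabilities $p$ and $q$. The atoms of $T_n$ are

$$y_k:=kh-n\sigma^2/d,\qquad k=0,\dots,n.$$

The inequalities of Bennett [1] and Hoeffding [10] rest on the comparison $\mathsf Ee^{\lambda S_n}\le\mathsf Ee^{\lambda T_n}$ for $\lambda>0$. The resulting bound on the tail exceeds $\mathsf P(T_n\ge y)$ by an unbounded factor. Talagrand [16] recovered this factor for bounded summands in a zone of moderate deviations; see also [7].

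Another approach, due to Eaton [5] and Pinelis [12], replaces exponentials by truncated powers. In this way Bentkus [2] obtained

$$\mathsf P(S_n\ge y_k)\le\frac{e^2}2\,\mathsf P(T_n\ge y_k).\tag{1.2}$$

Pinelis [13] improved (1.2) by evaluating an interpolated tail of $T_n$ at $y+\frac h2$, with the same factor $e^2/2$. These bounds hold for martingales too, and for that reason their method cannot give the factor $1$. Indeed, stopping a simple random walk at a level can nearly double the probability that it ends at or above that level.

Exact tail bounds are known in several other classes. These include Bernoulli summands [9], symmetric bounded summands [4], and nonnegative summands with given means, for which Samuels' conjecture was recently proved by Ling [11]. For Rademacher sums, the best constant in the normal bound was found in [3], and an asymptotically exact bound in [14]. None of these results covers the class (1.1).

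In this paper we show that $T_n$ is exactly extremal in the class (1.1) at its atoms beyond a fixed number of standard deviations, with one necessary exception. The proofs are in Section 3.

## 2. Exact upper bounds on tails of sums

**Theorem 2.1.** *There is an absolute constant $C_0$ with the following property. If* (1.1) *holds, $2\le k\le n$, and $y_k\ge C_0\sigma\sqrt n$, then*

$$\mathsf P(S_n\ge y_k)\le\mathsf P(T_n\ge y_k)=\sum_{l=k}^n\binom nl p^lq^{n-l}.\tag{2.1}$$

*The inequality is strict unless each $X_i$ is distributed as $Z_i$.*

There is no restriction on $n$ or $\sigma/d$, and the summands need not be bounded from below or have third moments. The condition $k\ge2$ holds whenever $y_k>d$.

We do not compute $C_0$. However, for small summands the threshold can be located precisely: it is two standard deviations.

**Theorem 2.2.** *For every $t_0>2$ there is $\eta>0$ with the following property. Suppose that* (1.1) *holds, $h\le\eta\sigma\sqrt n$, and $X_i\ge-\eta\sigma\sqrt n$ a.s. for all $i$. Then* (2.1) *holds for all $k$ with $y_k\ge t_0\sigma\sqrt n$.*

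In particular, this applies to uniformly bounded summands when $d$ and $\sigma$ are fixed and $n$ is large. The restrictions on $k$ in the two theorems cannot be removed.

**Proposition 2.3.** **(i)** *Fix $d$ and $\sigma$, and let $y_{k_n}/(\sigma\sqrt n)\to t\in(0,2)$. Then, for all large $n$, inequality* (2.1) *with $k=k_n$ fails for some uniformly bounded summands satisfying* (1.1).

**(ii)** *For every $n\ge2$ and all small enough $\sigma/d$, inequality* (2.1) *with $k=1$ fails for some summands satisfying* (1.1).

Here is the idea of the proof of Theorem 2.1. After an exponential change of measure, the ratio of the two sides of (2.1) becomes $e^{-D}J/J_0$. The number $D\ge0$ is the deficit in the comparison of exponential moments. The numbers $J$ and $J_0$ are the factors which the exponential bounds for $S_n$ and $T_n$ discard. One may well have $J>J_0$, and the task is to show that $J/J_0\le e^D$.

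A deficit of this kind was balanced against a Berry–Esseen error in [14]. Here $D$ can be arbitrarily small, so every error must be proportional to $D$. We therefore use a smoothing inequality that is an identity on the lattice, and we show that $D$ controls the tilted characteristic functions. The largest remaining term comes from the frequency $2\pi/h$. It is too large to be estimated in absolute value, but it has the right sign.

Since the class (1.1) grows with $d$, one also obtains a bound between the atoms.

**Corollary 2.4.** *Let* (1.1) *hold, $C_0\sigma\sqrt n\le y\le nd$, and $k:=\lfloor(n\sigma^2+yd)/(d^2+\sigma^2)\rfloor\ge2$. Let $d_*$ be the larger root $u$ of $k(u^2+\sigma^2)=n\sigma^2+yu$. Then $\mathsf P(S_n\ge y)\le\mathsf P(B\ge k)$, where $B$ is binomial with parameters $n$ and $\sigma^2/(d_*^2+\sigma^2)$.*

The next statement is the exact form of Bennett's inequality.

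**Corollary 2.5.** *Let $S$ be a finite sum of independent r.v.'s $X_i\le d$ with $\mathsf EX_i\le0$, and let $\mathsf{Var}\,S\le\lambda d^2$, where $\lambda>0$. Let $\Pi_\lambda$ be Poisson with mean $\lambda$. Then, for all integers $k\ge2$ with $k>\lambda+C_0\sqrt\lambda$,*

$$\mathsf P\big(S\ge d(k-\lambda)\big)\le\mathsf P(\Pi_\lambda\ge k).$$

*For each such pair $(\lambda,k)$, the bound is the best possible.*

**Corollary 2.6.** *Let $X$ be infinitely divisible with mean $0$, variance $1$, and Lévy measure concentrated on $(-\infty,0)$. Then $\mathsf P(X\ge x)\le\mathsf P(Z\ge x)$ for all $x>C_0$, where $Z\sim N(0,1)$.*

**Remark 2.7.** Some smallness condition is needed in Theorem 2.2. Take $d=1$, $\lambda=2$, and $k=5$. Three two-valued summands with variances $\frac23$ give $\mathsf P(S\ge3)=0.064$, whereas $\mathsf P(\Pi_2\ge5)=0.052\ldots$. Hence $C_0\ge3/\sqrt2>2$. The best value of $C_0$ remains unknown.

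## 3. Proofs

The letters $c$ and $C$ denote positive constants, and $A\lesssim B$ means $A\le CB$. These constants are absolute, except that in arguments about a sequence they may depend on the sequence.

Put

$$Y_i:=\frac{d-X_i}h,\qquad j:=n-k,\qquad t:=\frac{y_k}{\sigma\sqrt n}=\frac{nq-j}{\sqrt{npq}}.$$

Then $Y_i\ge0$, $\mathsf EY_i\ge q$, $\sum\mathsf{Var}Y_i\le npq$, and $\{S_n\ge y_k\}=\{\sum Y_i\le j\}$. Multiplying $Y_i$ by $q/\mathsf EY_i$ can only enlarge this event and decrease the variance. So we assume that

$$\mathsf EY_i=q,\qquad V:=-\sum v_i\ge0,\qquad\text{where}\quad v_i:=\mathsf EY_i(Y_i-1).$$

The sum $T_n$ corresponds to Bernoulli $Y_i$'s with mean $q$. Let

$$M_i(z):=\mathsf Ee^{-zY_i},\qquad M(z):=p+qe^{-z},\qquad a:=\frac{j+2/3}{n+1},\qquad s:=\sqrt{na(1-a)}.$$

Then $j-na=a-\frac23$ and $s\gtrsim1$. The particular shift $\frac23$ matters only for Theorem 2.2.

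Assume that $t\ge2$. Then $nq-j\ge t^2p>p-\frac13$, whence $a<q$. Define $\theta>0$ by $qe^{-\theta}/M(\theta)=a$, and put

$$\vartheta:=\min(\theta,1),\qquad\tau:=\vartheta s.$$

We write $z=\theta+\mathrm i\xi$ with real $\xi$.

Let $\tilde{\mathsf E}$ denote expectation with respect to the density $\prod e^{-\theta Y_i}/M_i(\theta)$. With $W:=j-\sum Y_i$, let

$$J:=\tilde{\mathsf E}e^{-\theta W}\mathbf I\{W\ge0\},\qquad\varphi_i(\xi):=\frac{M_i(z)}{M_i(\theta)},\qquad f(\xi):=\tilde{\mathsf E}e^{\mathrm i\xi W}=e^{\mathrm ij\xi}\prod\varphi_i(\xi).$$

In the Bernoulli case, denote these by $J_0$, $\varphi(\xi)=1-a+ae^{-\mathrm i\xi}$, and $f_0$. Then

$$\frac{\mathsf P(S_n\ge y_k)}{\mathsf P(T_n\ge y_k)}=e^{-D}\frac J{J_0},\qquad\text{where}\quad D:=\sum\ln\frac{M(\theta)}{M_i(\theta)}.\tag{3.1}$$

The first lemma is a tilted version of the smoothing inequality of Prawitz [15]. It is based on the extremal majorant of Graham and Vaaler [8], and we include a proof. Let

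$$A(z):=\frac z{1-e^{-z}},\qquad K_\ell(\xi):=\ell\,\frac{A(\ell z)-A(\ell\theta)}{2\pi\mathrm i}.$$

**Lemma 3.1.** *For every $\ell\ge1$,*

$$J\le\frac1\pi\operatorname{Re}\int_0^{\pi/\ell}\Big[\frac{A(\ell z)}zf(\xi)+K_\ell(\xi)\Big(f\big(\xi-\tfrac{2\pi}\ell\big)-f(\xi)\Big)\Big]\mathrm d\xi.\tag{3.2}$$

*Also, $J_0=\frac1\pi\operatorname{Re}\int_0^\pi z^{-1}A(z)f_0(\xi)\,\mathrm d\xi$.*

*Proof.* We prove (3.2) for an arbitrary r.v. $W$ and any $\theta>0$, so that by scaling we may take $\ell=1$. Let $G(x):=\pi^{-2}H(x)\sin^2\pi x$, where

$$H(x):=\frac{A(\theta)}x+\sum_{l\ge0}e^{-\theta l}\Big(\frac1{(x-l)^2}-\frac\theta{x-l}\Big).$$

For $x<0$ one has $H(x)=\int_0^\infty e^{ux}(A(\theta+u)-A(\theta))\,\mathrm du$. Moreover, $\int_{\mathbb R}e^{ux}A(u)\,\mathrm du=\pi^2/\sin^2\pi x$ for $-1<x<0$. Hence, by analytic continuation, for non-integer $x>0$,

$$H(x)-\frac{\pi^2e^{-\theta x}}{\sin^2\pi x}=\int_0^\infty e^{-ux}\big(A(\theta)-A(\theta-u)\big)\,\mathrm du.$$

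Since $A$ increases on $\mathbb R$, we get $G(x)\ge e^{-\theta x}\mathbf I\{x\ge0\}$, with equality on $\mathbb Z$.

The functions $\sin^2\pi x/(\pi^2x^2)$ and $\sin^2\pi x/(\pi^2x)$ have the form $\frac1{2\pi}\int_{-2\pi}^{2\pi}m(\xi)e^{\mathrm i\xi x}\mathrm d\xi$, with $m=1-\frac{|\xi|}{2\pi}$ and $m=\frac{\operatorname{sign}\xi}{2\pi\mathrm i}$, respectively. Summing the geometric series, we find that $G$ has this form with $m(-\xi)=\overline{m(\xi)}$ and

$$m(\xi)=\frac{A(z)}z-K_1(\xi),\qquad m(\xi-2\pi)=K_1(\xi)\qquad(0\le\xi\le\pi).$$

It remains to take the expectation of $G(W)$. □

The functions $A'$ and $A''$ are bounded on $\{\operatorname{Re}z\ge0,\ |\operatorname{Im}z|\le\pi\}$. So, for $0\le\xi\le\pi/\ell$,

$$\Big|\frac{A(z)}z\Big|\lesssim\frac1{\vartheta+\xi},\qquad\Big|\frac{A(\ell z)-A(z)}z\Big|\lesssim\ell-1,\qquad|K_\ell(\xi)|\lesssim\ell^2\xi.\tag{3.3}$$

The next lemma compares two products while keeping the cancellation among their factors. The norm is Euclidean.

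**Lemma 3.2.** *Let $\alpha_i,\beta_i,\gamma$ be complex numbers with $|\alpha_i|,|\beta_i|\le1$. Suppose that $\sum(1-|\alpha_i|^2)\ge N$ and $\sum(1-|\beta_i|^2)\ge N$. Then*

$$\Big|\prod\alpha_i-\prod\beta_i\Big|\lesssim e^{-N/2}\Big(\Big|\sum(\alpha_i-\beta_i)\Big|+\|\alpha-\beta\|\big(\|\alpha-\gamma\mathbf 1\|+\|\beta-\gamma\mathbf 1\|\big)\Big).$$

*Proof.* Let $b_i:=\alpha_i-\beta_i$ and $x_i:=\beta_i+ub_i$ for $0\le u\le1$. Let $P_i$ and $P_{im}$ be the products of the $x_l$'s with the indicated factors omitted. Their moduli are at most $e^{1-N/2}$. Since $P_i-P_m=(x_m-x_i)P_{im}$,

$$\frac{\mathrm d}{\mathrm du}\prod x_i=\Big(\sum_ib_i\Big)\frac1n\sum_mP_m+\frac1n\sum_{i\ne m}b_i(x_m-x_i)P_{im}.$$

Now apply the Cauchy–Schwarz inequality and integrate in $u$. □

We turn to the deficit $D$. As in [1], interpolate the exponential function by a quadratic:

$$e^{-zy}=1-(1-e^{-z})y+g(z)\,y(y-1)+r_z(y),\qquad g(z):=1-(1+z)e^{-z}.$$

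Then $r_0=0$ and $\partial_zr_z(y)=-z^2yI_z(y)$, where $I_z(y):=\int_1^y(y-u)e^{-zu}\,\mathrm du$. For $y\ge0$ one has $|I_z(y)|\le I_\theta(y)$, and $I_\theta(y)$ is nonincreasing in $\theta$. Hence $-r_\theta(y)\ge\theta^3yI_\theta(y)/3$. Also, $g'(z)=ze^{-z}$ and $g(\theta)\ge\theta^2e^{-\theta}/2$. It follows that

$$|\partial_zr_z(y)|\le\frac{3|z|^2}{\theta^3}|r_\theta(y)|,\qquad|g'(z)|\le\frac{3|z|^2}{\theta^3}g(\theta),\tag{3.4}$$

$$-r_\theta(y)\gtrsim\frac{\theta^3y(y-1)^2}{1+\theta y}\qquad\text{if }\theta\le1.\tag{3.5}$$

Put

$$e_i(z):=\frac{M_i(z)-M(z)}{M(\theta)}=\frac{g(z)v_i+\mathsf Er_z(Y_i)}{M(\theta)},\qquad\varepsilon_i:=e_i(\theta),\qquad\mu_i:=-\frac{\mathsf Er_\theta(Y_i)}{M(\theta)}.$$

Then $D$ is a sum of nonnegative terms:

$$D=D_1+\sum\big(\varepsilon_i-\ln(1+\varepsilon_i)\big),\qquad D_1:=-\sum\varepsilon_i=\frac{g(\theta)V}{M(\theta)}+\sum\mu_i.\tag{3.6}$$

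In particular, $D=0$ only if all the $Y_i$'s are Bernoulli. In that case their total variance is $npq$, so that the initial rescaling changed nothing, and each $X_i$ is distributed as $Z_i$.

Finally, let

$$\Delta:=\frac D{\vartheta^3},\qquad\delta_i:=\frac{\mu_i+\varepsilon_i-\ln(1+\varepsilon_i)}{\vartheta^3},\qquad w_i:=\varphi_i-\varphi,$$

so that $\sum\delta_i\le\Delta$ and $w_i(0)=0$.

**Lemma 3.3.** *For $|\xi|\le2\pi$,*

$$|w_i'(\xi)|\lesssim(\vartheta+|\xi|)\sqrt{\delta_i},\qquad\Big|\sum w_i'(\xi)\Big|\lesssim(\vartheta+|\xi|)^2\Delta.$$

*Proof.* One has $|w_i'|\le\tilde{\mathsf E}Y_i+a\le2$ and

$$(1+\varepsilon_i)w_i'=\mathrm ie_i'(z)-\varepsilon_i\varphi'.\tag{3.7}$$

By (3.4) and (3.6), the sum of the right-hand sides has modulus at most $(3|z|^2\theta^{-3}+1)D_1\lesssim(\vartheta+|\xi|)^2\Delta$. So it suffices to prove the first inequality together with

$$|\varepsilon_iw_i'|\lesssim(\vartheta+|\xi|)^2\delta_i.$$

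Let $\theta\le1$. Then $M(\theta)$ and $M_i(\theta)$ lie in $[1/e,1]$. By the Cauchy–Schwarz inequality and (3.5),

$$v_i^2\le\mathsf EY_i(1+\theta Y_i)\;\mathsf E\frac{Y_i(Y_i-1)^2}{1+\theta Y_i}\lesssim(1+\theta|v_i|)\delta_i.$$

Thus $|v_i|\lesssim\sqrt{\delta_i}+\theta\delta_i$, and so

$$|\varepsilon_i|\lesssim\theta^2\sqrt{\delta_i}+\theta^3\delta_i,\qquad|w_i'|\lesssim\min\big(1,|z|\sqrt{\delta_i}+|z|^2\delta_i\big).\tag{3.8}$$

Both claims follow.

Let $\theta>1$. Since $g(\theta)v_i/M(\theta)=\varepsilon_i+\mu_i$, (3.4) gives $|e_i'(z)|\lesssim|\varepsilon_i|+\mu_i$. If $\delta_i\le1$, then $1+\varepsilon_i\gtrsim1$ and $|\varepsilon_i|\lesssim\sqrt{\delta_i}$, and both claims follow from (3.7). If $\delta_i>1$, they follow from $|w_i'|\le2$ and $|\varepsilon_i|\lesssim\delta_i$. □

Let $N(\xi):=\sum(1-|\varphi_i(\xi)|^2)$, so that $|f|\le e^{-N/2}$, and let

$$R(\xi):=2s^2(1-\cos\xi)-N(\xi)=2\operatorname{Re}\Big(\bar\varphi\sum w_i\Big)+\sum|w_i|^2.$$

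Lemma 3.3 gives $|R'|\lesssim\Delta$ on $[0,2\pi]$, and clearly $R(2\pi)\le0$. Using the lemma once more, we get

$$R(\xi)\le C\Delta\min\big(\xi(\vartheta+\xi)^2,\ 2\pi-\xi\big)\qquad(0\le\xi\le2\pi).\tag{3.9}$$

**Lemma 3.4.** *If $s$ is large enough, $\tau\ge1$, and $D\le\tau$, then $J\le J_0+CD/\tau^2$.*

*Proof.* Take $\ell:=1$ if $\Delta\le s$, and $\ell:=1+C_1\Delta/s^2$ otherwise, where $C_1$ is a large absolute constant. We claim that

$$\min\big(N(\xi),N(2\pi/\ell-\xi)\big)\ge cs^2\xi^2-C\qquad(0\le\xi\le\pi/\ell).\tag{3.10}$$

Indeed, $\Delta\vartheta^2\le s$. So (3.9) yields

$$N(x)\ge\begin{cases}cs^2x^2-C\Delta x^3-C&\text{if }0\le x\le\pi,\\ cs^2(2\pi-x)^2-C\Delta(2\pi-x)&\text{if }\pi\le x\le2\pi.\end{cases}$$

This proves (3.10) if $\Delta\le s$. Suppose that $\Delta>s$ and $x\le2\pi/\ell$. Then $\Delta x\le2\pi s^2/C_1$. If also $x\ge\pi$, then $\ell\le2$ and $2\pi-x\ge\pi C_1\Delta/s^2$. So (3.10) holds in this case too.

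By (3.10) and Lemmas 3.2 and 3.3,

$$|f(\xi)-f_0(\xi)|\lesssim\Delta\xi(\vartheta+\xi)^2e^{-cs^2\xi^2}\qquad(0\le\xi\le\pi/\ell).\tag{3.11}$$

Therefore,

$$\int_0^{\pi/\ell}\frac{|f-f_0|}{\vartheta+\xi}\,\mathrm d\xi\lesssim\frac{\Delta\vartheta}{s^2}+\frac\Delta{s^3}\lesssim\frac D{\tau^2}.\tag{3.12}$$

**Case 1:** $\Delta>s$. The interval $[\pi/\ell,\pi]$ contributes $O(\ell^2/s^2)$ to the integral for $J_0$. Hence, by (3.2), (3.3), (3.10), and (3.12),

$$J-J_0\lesssim\frac D{\tau^2}+\frac{\ell-1}s+\frac{\ell^2}{s^2}.$$

Since $s^{-2}<\Delta/s^3=D/\tau^3\le1$, the last two terms are $O(D/\tau^3)$.

**Case 2:** $\Delta\le s$. By (3.2), (3.3), and (3.12), it suffices to bound from above

$$L:=\frac1\pi\operatorname{Re}\int_0^\pi K_1(\xi)\big(f(\xi-2\pi)-f_0(\xi)\big)\,\mathrm d\xi.$$

Let $\zeta:=f(-2\pi)=\prod\varphi_i(-2\pi)$. Then $|\zeta|\le1$, and $|\zeta-1|\lesssim\Delta$ by Lemmas 3.2 and 3.3.

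Apply Lemma 3.2 with $\alpha_i=\varphi_i(\xi-2\pi)$, $\beta_i=\varphi_i(-2\pi)\varphi(\xi)$, and $\gamma=\varphi(\xi)$. The differences

$$\alpha_i-\beta_i=w_i(\xi-2\pi)-w_i(-2\pi)\varphi(\xi)$$

are $O(\xi\sqrt{\delta_i})$, and their sum is $O(\xi\Delta)$. Thus

$$|f(\xi-2\pi)-\zeta f_0(\xi)|\lesssim\Delta\xi e^{-cs^2\xi^2}\qquad(0\le\xi\le\pi).\tag{3.13}$$

It follows that

$$L=\operatorname{Re}\big((\zeta-1)\omega\big)+L_1,\qquad\text{where}\quad\omega:=\frac1\pi\int_0^\pi K_1f_0\,\mathrm d\xi,\quad|L_1|\lesssim\frac\Delta{s^3}.\tag{3.14}$$

Now, $K_1(\xi)=A'(\theta)\xi/(2\pi)+O(\xi^2)$ with $A'(\theta)\in[\frac12,1]$. Also, $\arg f_0(\xi)=O(\xi+s^2\xi^3)$ for $\xi\le1$. So, for large $s$,

$$\operatorname{Re}\omega\ge cs^{-2},\qquad|\operatorname{Im}\omega|\lesssim s^{-3}.$$

Since $\operatorname{Re}(\zeta-1)\le0$, we conclude that $L\le C\Delta/s^3=CD/\tau^3$. □

*Proof of Theorem 2.1.* Suppose the theorem is false. Then, by (3.1), there is a sequence of instances with

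$$t\to\infty,\qquad k\ge2,\qquad D>0,\qquad J\ge e^DJ_0.\tag{3.15}$$

The function $q_u:=qe^{-u}/M(u)$ has derivative $-q_u(1-q_u)$, and $\ln(q_u(1-q_u))$ is $1$-Lipschitz in $u$. Hence $npq\ge e^{-\theta}s^2$ and $n(q-a)\le\theta e^\theta s^2$, so that

$$t\le e^{2\theta}(\theta s+1/s).\tag{3.16}$$

Passing to a subsequence, we have one of two cases.

**Case 1:** $s\to\infty$. Then $\tau\to\infty$ by (3.16). Let $B$ be binomial with parameters $n$ and $a$. By the local limit theorem,

$$J_0=\sum_{l\ge0}e^{-\theta l}\,\mathsf P(B=j-l)\gtrsim1/\tau.$$

If $D>\tau$, then $J\le1\le C\tau J_0$. If $D\le\tau$, then $J\le(1+CD/\tau)J_0$ by Lemma 3.4. For large $\tau$, either inequality contradicts (3.15).

**Case 2:** $s$ is bounded. Then $\theta\to\infty$ by (3.16). Also, $\min(j,k)$ is bounded, and so $J_0\ge\mathsf P(B=j)\ge c$. By (3.15), $D$ is bounded. Therefore the numbers $1+\varepsilon_i$ are bounded away from $0$ and $\infty$, and

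$$D\asymp D_1+\sum\varepsilon_i^2,\qquad\sum\frac{\varepsilon_i}{1+\varepsilon_i}=O(D).\tag{3.17}$$

Since $M_i(\theta)\ge e^{-\theta}$, the numbers $x_i:=1-a+\varepsilon_i$ are nonnegative. So the functions $\beta_i:=(\varphi+\varepsilon_i)/(1+\varepsilon_i)$ are $2\pi$-periodic characteristic functions. Let $f_1(\xi):=e^{\mathrm ij\xi}\prod\beta_i(\xi)$. By (3.4), for $|\xi|\le2\pi$,

$$\varphi_i-\beta_i=\frac{\chi\varepsilon_i+O(\mu_i/\theta)}{1+\varepsilon_i},\qquad\beta_i-\varphi=\frac{(1-\varphi)\varepsilon_i}{1+\varepsilon_i},$$

where $\chi:=g(z)/g(\theta)-1=O(1/\theta)$ does not depend on $i$. Lemma 3.2 and (3.17) give $|f-f_1|\lesssim D/\theta$ and $|f_1-f_0|\lesssim aD$. Since $f_1$ is periodic, (3.2) with $\ell=1$ yields

$$J\le\frac1\pi\operatorname{Re}\int_0^\pi\frac{f_1(\xi)}{1-e^{-z}}\,\mathrm d\xi+o(D).\tag{3.18}$$

If $a\to0$ along a subsequence, then $J\le J_0+o(D)$ there, which contradicts (3.15).

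So $a\ge c$. Then $k$ is bounded and $n(1-a)\asymp1$. Let $m_l$ be the $l$th elementary symmetric polynomial of the $x_i$'s, divided by $\binom nl$. Note that $e^{-D}f_1=e^{\mathrm ij\xi}\prod(x_i+ae^{-\mathrm i\xi})$, that $e^{-D}f_1-f_0=O(D)$, and that $e^{-z}\to0$. Hence (3.18) gives

$$e^{-D}J-J_0\le\frac1{2\pi}\int_{-\pi}^\pi(e^{-D}f_1-f_0)\,\mathrm d\xi+o(D)=\mathsf P(B=j)\Big(\frac{m_k}{(1-a)^k}-1\Big)+o(D).$$

Here $m_1=1-a-D_1/n$ and

$$m_2=m_1^2-\frac1{n(n-1)}\sum\Big(\varepsilon_i+\frac{D_1}n\Big)^2.$$

Thus $m_2\le(1-a)^2(1-cD)$, by (3.17). Since $k\ge2$, Maclaurin's inequality gives $m_k\le m_2^{k/2}\le(1-a)^k(1-cD)$. This contradicts (3.15) again. □

*Proof of Theorem 2.2.* Suppose there is a sequence of counterexamples with $\eta\to0$. Then $npq=n\sigma^2/h^2\to\infty$ and $k\to\infty$. By Theorem 2.1, $t$ stays in $[t_0,C_0]$. It follows that

$$s^2\sim npq,\qquad\theta s=t+o(1),\qquad\max_i\|Y_i\|_\infty=o(s).$$

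We repeat the proof of Lemma 3.4, now keeping the leading terms.

**Step 1.** Here we compute the contribution of the frequencies near $0$. Let $\Gamma:=\sum\mathsf EY_i(Y_i-1)^2$. Since $\sum\mathsf E(Y_i-1)^2\le np$ and $\sum\mathsf E(Y_i+Y_i^2)\le2nq$, one has $\Gamma=o(s^3)$. Also, $V=o(s^2)$; otherwise the central limit theorem would give (2.1) along a subsequence.

By the Cauchy–Schwarz inequality, $\sum v_i^2\le\Gamma$. For $\xi=x/s$ with $x$ bounded, $g(z)\sim z^2/2$ and $r_z(Y_i)=-(1+o(1))z^3Y_i(Y_i-1)^2/6$ uniformly. Hence $\sum|e_i(z)|^2=o(\theta^3\Gamma)$, and so

$$D\sim\frac{\theta^3\Gamma}6+\frac{\theta^2V}2\to0,\qquad\Delta\asymp s^3D,\qquad\sum\delta_i\lesssim\Gamma.$$

Likewise, since $e^{-D}f=f_0\prod(1+e_i(z)/\varphi)$,

$$e^{-D}f(\xi)-f_0(\xi)=-e^{-x^2/2}\Big(\frac{z^3\Gamma}6+\frac{z^2V}2\Big)+o(D).$$

Suppose that $1\le\ell=o(s)$ and (3.10) holds. Then (3.11) justifies integration in $x$:

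$$\frac1\pi\operatorname{Re}\int_0^{\pi/\ell}\frac{A(z)}z(e^{-D}f-f_0)\,\mathrm d\xi=-\frac1{\sqrt{2\pi}}\Big(\frac{(t^2-1)\Gamma}{6s^3}+\frac{tV}{2s^2}\Big)+o(D).\tag{3.19}$$

We shall show that, for a suitable $\ell$, the other terms in the bound on $e^{-D}J-J_0$ given by Lemma 3.1 add up to at most

$$\frac1{\sqrt{2\pi}}\,\frac\Gamma{2s^3}+o(D).\tag{3.20}$$

This will give the required contradiction, because then eventually

$$\sqrt{2\pi}\,(e^{-D}J-J_0)\le-\frac{(t^2-4)\Gamma}{6s^3}-\frac{tV}{2s^2}+o(D)<0.$$

**Step 2.** Let $U_i:=|Y_i-Y_i'|$, where $Y_i'$ is an independent copy of $Y_i$ under the tilted measure. Here we show that

$$\sum\tilde{\mathsf E}U_i^2=2s^2+O(\theta\Delta),\qquad\sum\tilde{\mathsf E}U_i^2(U_i-1)\le(2+o(1))\Gamma.\tag{3.21}$$

Put $a_i:=\tilde{\mathsf E}Y_i$ and $\tilde v_i:=\tilde{\mathsf E}Y_i(Y_i-1)$. Since $U_i\le Y_i+Y_i'$,

$$\tfrac12\tilde{\mathsf E}U_i^2=\tilde v_i+a_i(1-a_i),\qquad\tfrac12\tilde{\mathsf E}U_i^2(U_i-1)\le\tilde{\mathsf E}Y_i(Y_i-1)^2+(1-a_i)\tilde v_i.$$

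By Lemma 3.3 and (3.8), both $a_i-a$ and $\varepsilon_i$ are $O(\theta\sqrt{\delta_i})$, and $\sum(a_i-a)=O(\theta^2\Delta)$. Moreover,

$$M_i(\theta)\tilde v_i=e^{-\theta}v_i+O\big(\theta\,\mathsf EY_i(Y_i-1)^2\big).$$

Since $\sum v_i=-V\le0$ and $\sum|v_i|\sqrt{\delta_i}\lesssim\Gamma$, we get $\sum(1-a_i)\tilde v_i\le C\theta\Gamma$ and $|\sum\tilde v_i|\lesssim V+\theta\Gamma\lesssim\theta\Delta$. This proves (3.21). Note that $\theta\Delta=o(s^2)$.

Passing to a subsequence, we may assume that either $\Delta\ge cs$ or $\Delta=o(s)$.

**Step 3.** Suppose that $\Delta\ge cs$. By (3.21), one can choose

$$\ell=1+(1+o(1))\frac\Gamma{s^2}\quad\text{with}\quad\ell\ge\frac{\sum\tilde{\mathsf E}U_i^3}{\sum\tilde{\mathsf E}U_i^2}.$$

Then $\ell=o(s)$ and $\ell^2/s^2=O(D)$.

We use a convexity argument familiar from work on Berry–Esseen bounds. Let $\psi$ be the greatest convex minorant on $[0,\infty)$ of $u^{-2}(1-\cos u)\mathbf I\{u\le2\pi\}$. The latter function is positive on $[0,2\pi)$, and is convex near $2\pi$ with zero derivative there. So it coincides with $\psi$ near $2\pi$. Also, $\psi$ is nonincreasing, and $\psi(u)\gtrsim(2\pi-u)^2$ on $[0,2\pi]$. By Jensen's inequality,

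$$N(u)\ge u^2\sum\tilde{\mathsf E}U_i^2\psi(uU_i)\ge(2+o(1))s^2u^2\psi(\ell u).$$

This gives (3.10). For $\xi=x/s$ with $x$ bounded, it also gives $|f(\xi-2\pi/\ell)|\le e^{-x^2/2}+o(1)$.

For such $\xi$, one has $f(\xi)\to e^{-x^2/2}$ and $K_\ell(\xi)\sim\ell^2\xi/(4\pi)$. So the term with $K_\ell$ in (3.2) is at most $o(\ell^2/s^2)=o(D)$. The contribution of $[\pi/\ell,\pi]$ to $J_0$ is also $o(\ell^2/s^2)$. Finally, $(A(\ell z)-A(z))/z=(\ell-1)(\frac12+o(1))$, and this term contributes (3.20).

**Step 4.** Suppose that $\Delta=o(s)$, and take $\ell=1$. The estimates of Case 2 in the proof of Lemma 3.4 apply. By (3.11), $\int_0^\pi|K_1||f-f_0|=o(D)$. So it suffices to bound $L$ by (3.20).

For $\xi=O(1/s)$,

$$\arg(K_1f_0)=\frac\xi6+\Big(a-\frac23\Big)\xi+\frac{(1-2a)s^2\xi^3}6+o(1/s).$$

The integral of the explicit part against $\xi e^{-s^2\xi^2/2}$ over $(0,\infty)$ vanishes, since $\frac16+a-\frac23+\frac12(1-2a)=0$. Hence $\operatorname{Im}\omega=o(s^{-3})$, and (3.14) gives

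$$L\le-cs^{-2}\operatorname{Re}(1-\zeta)+L_1+o(D).\tag{3.22}$$

Here $L_1=O(D)=o(s^{-2})$. So we may assume that $\zeta\to1$; otherwise $L\le0$ along a subsequence. Then

$$N(2\pi)=-(1+o(1))\ln|\zeta|^2\lesssim\operatorname{Re}(1-\zeta).\tag{3.23}$$

For small $\xi>0$, put $\kappa:=(2\pi-\xi)\sin\xi+2(1-\cos\xi)\sim2\pi\xi$. We claim that, for all $u\ge0$,

$$\cos\big((2\pi-\xi)u\big)-\cos2\pi u+(1-\cos\xi)u^2-\kappa u^2(u-1)\le C\xi(1-\cos2\pi u).$$

Indeed, on $[0,\frac32]$ the left-hand side has double zeros at $0$ and $1$, and its second derivative is $O(\xi)$. For $u\ge\frac32$ it is at most $\xi u+\xi^2u^2/2-\kappa u^2/2\le0$.

Let $\xi=x/s$ with $x$ bounded. Substituting $u=U_i$, taking expectations, summing, and using (3.21), we obtain

$$R(2\pi-\xi)\le4\pi\Gamma\xi+o(\Delta/s)-(1-C\xi)N(2\pi).$$

Let $Q:=f(\xi-2\pi)/(\zeta f_0(\xi))$. By (3.13), $Q=1+O(\Delta/s)$. The inequality $\ln u\le u-1$ gives

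$$\ln|Q|^2\le\frac{R(2\pi-\xi)}{|\varphi(\xi)|^2}-\ln|\zeta|^2.$$

Hence, by (3.23),

$$\operatorname{Re}(Q-1)\le|Q|-1\le2\pi\Gamma\xi+o(\Delta/s)+o(N(2\pi)).$$

Now, $L_1=\frac1\pi\operatorname{Re}\int_0^\pi K_1\zeta f_0\,(Q-1)\,\mathrm d\xi$, and $K_1\zeta f_0\sim\xi e^{-x^2/2}/(4\pi)$. Using (3.13) for large $x$, we get

$$L_1\le\frac\Gamma{2\pi}\int_0^\infty\xi^2e^{-s^2\xi^2/2}\,\mathrm d\xi+o(D)+o\Big(\frac{N(2\pi)}{s^2}\Big).$$

The first term equals $\Gamma/(2s^3\sqrt{2\pi})$. By (3.23), the last term is absorbed by the negative term in (3.22). So $L$ is bounded by (3.20). □

*Proof of Proposition 2.3.* **(i)** Consider a sum of $m\asymp n$ i.i.d. zero-mean r.v.'s with values $u$ and $-b$ and total variance $n\sigma^2$, where $u$ and $b$ tend to positive limits. Suppose that $y:=y_{k_n}$ is an atom of this sum. By Esseen's expansion for lattice distributions [6], its tail at $y$ equals

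$$\mathsf P\Big(Z\ge\frac y{\sigma\sqrt n}\Big)+\frac{e^{-t^2/2}}{\sigma\sqrt{2\pi n}}\Big(\frac{(u-b)(t^2-1)}6+\frac{u+b}2+o(1)\Big).$$

The coefficient of $b$ in the parentheses is $(4-t^2)/6>0$. For $T_n$ one has $u=d$ and $b=\sigma^2/d$.

Now take $m=\lfloor n/2\rfloor$, and let the other summands be $0$. The point $y$ is an atom when $(n\sigma^2+yu)/(u^2+n\sigma^2/m)$ is an integer. This happens for some $u\le d$ with $d-u=O(1/n)$. Then $b\to2\sigma^2/d$, and the tail eventually exceeds that of $T_n$.

**(ii)** Let $d=1$, so that $y_1=1-(n-1)\sigma^2$. Take a single nonzero summand, zero-mean and two-valued, with upper value $y_1$ and variance $n\sigma^2$. As $\sigma\to0$,

$$\mathsf P(S_n\ge y_1)=\frac{n\sigma^2}{n\sigma^2+y_1^2}=n\sigma^2\big(1+(n-2)\sigma^2+O(\sigma^4)\big),$$

whereas

$$\mathsf P(T_n\ge y_1)=1-(1+\sigma^2)^{-n}=n\sigma^2\big(1-\tfrac{n+1}2\sigma^2+O(\sigma^4)\big).\qquad\square$$

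*Proof of Corollary 2.4.* One has $d_*\ge d$, and $y=y_k$ once $d$ is replaced by $d_*$. Apply Theorem 2.1. □

*Proof of Corollary 2.5.* Append zero summands, and apply Theorem 2.1 with large $n$ and $\sigma^2=\lambda d^2/(n-k)$. Then $y_k=d(k-\lambda)$ and $np\to\lambda$, which gives the bound.

To approach the bound, take $T_n$ with $\sigma^2=\lambda d^2/n$ and with $d$ replaced by the positive root $u$ of $ku-(n-k)\sigma^2/u=d(k-\lambda)$. This root is less than $d$ and tends to $d$. □

*Proof of Corollary 2.6.* By Kolmogorov's representation, $X$ is a weak limit of centered compound Poisson r.v.'s with negative jumps and variance $1$. For any $d>0$, each of these is a finite sum of i.i.d. zero-mean r.v.'s not exceeding $d$.

Let $C_0<x'<x$. By Corollary 2.5, $\mathsf P(X>x')\le\mathsf P(\Pi_\lambda\ge\lambda+x'\sqrt\lambda)$ whenever $\lambda+x'\sqrt\lambda$ is an integer greater than $1$. Let $\lambda\to\infty$ along such values, and then let $x'\uparrow x$. □

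## References

[1] Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

[2] Bentkus, V. (2004). On Hoeffding's inequalities. *Ann. Probab.* **32** 1650–1673.

[3] Bentkus, V. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. *Bernoulli* **21** 1231–1237.

[4] Dzindzalieta, D., Juškevičius, T. and Šileikis, M. (2012). Optimal probability inequalities for random walks related to problems in extremal combinatorics. *SIAM J. Discrete Math.* **26** 828–837.

[5] Eaton, M. L. (1974). A probability inequality for linear combinations of bounded random variables. *Ann. Statist.* **2** 609–613.

[6] Esseen, C.-G. (1945). Fourier analysis of distribution functions. *Acta Math.* **77** 1–125.

[7] Fan, X., Grama, I. and Liu, Q. (2015). Sharp large deviation results for sums of independent random variables. *Sci. China Math.* **58** 1939–1958.

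[8] Graham, S. W. and Vaaler, J. D. (1981). A class of extremal functions for the Fourier transform. *Trans. Amer. Math. Soc.* **265** 283–302.

[9] Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* **27** 713–721.

[10] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[11] Ling, Z. (2026). On Samuels' conjecture. arXiv:2608.18392.

[12] Pinelis, I. (1998). Optimal tail comparison based on comparison of moments. In *High Dimensional Probability*, Progr. Probab. **43**. Birkhäuser, Basel.

[13] Pinelis, I. (2006). Binomial upper bounds on generalized moments and tail probabilities of (super)martingales with differences bounded from above. In *High Dimensional Probability*, IMS Lecture Notes Monogr. Ser. **51** 33–52.

[14] Pinelis, I. (2012). An asymptotically Gaussian bound on the Rademacher tails. *Electron. J. Probab.* **17**, no. 35, 1–22.

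[15] Prawitz, H. (1972). Limits for a distribution, if the characteristic function is given in a finite domain. *Skand. Aktuarietidskr.* 138–154.

[16] Talagrand, M. (1995). The missing factor in Hoeffding's inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 689–702.
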